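\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Rank}{\operatorname{Rank}}

\title{A short proof of the coupling property for\\
Ornstein--Uhlenbeck processes with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_t(x,\cdot)$ be the transition probability of the equation
$\dd X_t=AX_t\,\dd t+B\,\dd L_t$ on $\R^n$, driven by a L\'evy process on $\R^d$.
Suppose that $\Rank(B)=n$, that $\e^{tA}$ is bounded for $t\ge0$, and that the
L\'evy measure has a non-zero absolutely continuous part. We give a short proof
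of the estimate
\[
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le\frac{C(1+|x-y|)}{\sqrt t},
\qquad x,y\in\R^n,\ t>0,
\]
which contains the coupling theorem of F.-Y. Wang and its extension by Schilling
and J. Wang. The proof applies one elementary fact twice: a Poisson variable $N$
with mean $\lambda$ is within $\lambda^{-1/2}$ of $N+1$ in total variation.
\end{abstract}

\section{Introduction}\label{sec1}

Ornstein--Uhlenbeck processes with jumps are among the simplest Markov processes
built from a L\'evy noise. F.-Y. Wang \cite[Theorem 3.1]{W} showed that they have
successful couplings, with rate $t^{-1/2}$, under a local lower bound on the
L\'evy measure. The aim of this note is to derive that theorem directly from the
L\'evy--Khintchine formula.

Let $L_t$ be a L\'evy process on $\R^d$ with
$\E\,\e^{\ii\langle u,L_t\rangle}=\e^{t\psi(u)}$, where
\begin{equation}\label{LK}
\psi(u)=\ii\langle b,u\rangle-\langle Qu,u\rangle
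+\int_{\R^d\setminus\{0\}}\bigl\{\e^{\ii\langle u,z\rangle}-1
-\ii\langle u,z\rangle1_{\{|z|\le1\}}\bigr\}\nu(\dd z).
\end{equation}
Here $b\in\R^d$, the matrix $Q$ is non-negative definite, and the L\'evy measure
$\nu$ integrates $1\wedge|z|^2$. By the L\'evy--Khintchine theorem
\cite[Theorem 8.1]{S}, the functions $\e^\psi$ with $\psi$ of this form are exactly
the Fourier transforms of infinitely divisible laws. Given real matrices $A$ and
$B$ of sizes $n\times n$ and $n\times d$, let $P_t(x,\cdot)$ be the law of the
solution to
\begin{equation}\label{SDE}
\dd X_t^x=AX_t^x\,\dd t+B\,\dd L_t,\qquad X_0^x=x\in\R^n.
\end{equation}
We use the norm $\|m\|_{\var}=\sup_{|f|\le1}|\int f\,\dd m|$. It does not increase
under convolution with a probability measure.

The process has the \emph{coupling property} if, for any two initial laws, two
copies with these initial laws can be realized together so that they meet in
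finite time almost surely. For a strong Markov process on $\R^n$ with c\`adl\`ag
paths, such as $X$, general theory \cite{CG,L,T} identifies this property with each
of the following:
\begin{enumerate}
\item[(i)] $\|\eta_1P_t-\eta_2P_t\|_{\var}\to0$ as $t\to\infty$, for all initial
laws $\eta_1,\eta_2$.
\item[(ii)] A bounded measurable $u$ with $u(t,\cdot)=P_su(t+s,\cdot)$ for all
$s,t\ge0$ is constant.
\item[(iii)] Under every initial law, tail events have probability $0$ or $1$.
\end{enumerate}
These imply the three mutually equivalent forms of the shift-coupling property
\cite{CG,T}:
\begin{enumerate}
\item[(iv)] $\|t^{-1}\int_0^t(\eta_1-\eta_2)P_s\,\dd s\|_{\var}\to0$ as
$t\to\infty$, for all initial laws $\eta_1,\eta_2$.
\item[(v)] A bounded measurable $f$ with $P_tf=f$ for all $t\ge0$ is constant.
\item[(vi)] Under every initial law, shift-invariant events have probability $0$
or $1$.
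\end{enumerate}
As in \cite{W}, these general facts serve only to restate (i). The substance of
the theorem is the total variation estimate.

We know of two earlier routes to the estimate. Wang \cite{W} adds one random jump
to the noise and translates it so as to offset the difference of the starting
points. He computes the two resulting densities on path space by the Mecke formula
and bounds their variances. This method is also used in \cite{WW} on Banach spaces
and, recently, in \cite{CM} for branching processes. Schilling and J. Wang
\cite[Theorem 1.1]{SW2}, building on \cite{SW1}, condition on the jump times and
apply Mineka's coupling \cite{M} to the jump sizes. They then estimate the
coupling time by the reflection principle and the central limit theorem, and
average over the number of jumps.

We take the translated extra jump from \cite{W}, and the overlap of a measure with
its translate from \cite{M,SW1,SW2}. The simplification is that the law of $X_t^0$
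is factorized twice, once for the extra jump and once for its translate. In each
factorization the extra jump has the same law as the jumps of the compound Poisson
factor, so adding it merely raises a Poisson count by one. No density on path
space has to be computed and no random walk has to be coupled.

Section~\ref{sec2} turns this observation into a bound for shifts of an arbitrary
infinitely divisible law. Section~\ref{sec3} applies the bound to \eqref{SDE}.

\section{Extra jumps and shifts of infinitely divisible laws}\label{sec2}

In this section $\mu$ is an infinitely divisible law on $\R^n$ with L\'evy measure
$M$, $\pi$ is a probability measure on $\R^n$, and $\lambda\in(0,\infty)$.

\begin{thm}\label{T2.1}
Let $v\in\R^n$. If $\lambda\pi\le M$ and $\lambda(\delta_v*\pi)\le M$ on
$\R^n\setminus\{0\}$, then
\[
\|\delta_v*\mu-\mu\|_{\var}\le\frac{2}{\sqrt\lambda}.
\]
\end{thm}

The proof rests on the next lemma. It is a standard smoothness estimate in
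compound Poisson approximation (see \cite[Section 4.1]{R} and its references), and
we prove it in full.

\begin{lem}\label{L2.2}
If $\lambda\pi\le M$ on $\R^n\setminus\{0\}$, then
$\|\mu*\pi-\mu\|_{\var}\le\lambda^{-1/2}$.
\end{lem}

\begin{proof}
Let $N$ be a Poisson variable with mean $\lambda$, and put
$p_k=\e^{-\lambda}\lambda^k/k!$ for $k\ge0$ and $p_{-1}=0$. The compound Poisson law
$\sum_{k\ge0}p_k\pi^{*k}$ has exponent
$\lambda\int(\e^{\ii\langle u,z\rangle}-1)\pi(\dd z)$, to which an atom of $\pi$ at
the origin contributes nothing. Subtracting this from the exponent of $\mu$ leaves
a L\'evy--Khintchine exponent, with L\'evy measure $M-\lambda\pi\ge0$ on
$\R^n\setminus\{0\}$. Hence there is a probability measure $\mu'$ such that
\[
\mu=\mu'*\sum_{k\ge0}p_k\pi^{*k},\qquad
\mu*\pi=\mu'*\sum_{k\ge0}p_{k-1}\pi^{*k}.
\]
Since $p_{k-1}=(k/\lambda)p_k$, the Cauchy--Schwarz inequality gives
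\[
\|\mu*\pi-\mu\|_{\var}\le\sum_{k\ge0}|p_{k-1}-p_k|
=\frac{\E|N-\lambda|}{\lambda}
\le\frac{\sqrt{\operatorname{Var}N}}{\lambda}=\frac1{\sqrt\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2.1}]
Apply Lemma~\ref{L2.2} to $\pi$ and to $\delta_v*\pi$:
\[
\|\delta_v*\mu-\mu\|_{\var}
\le\|\delta_v*(\mu-\mu*\pi)\|_{\var}+\|\mu*(\delta_v*\pi)-\mu\|_{\var}
\le\frac2{\sqrt\lambda}.\qedhere
\]
\end{proof}

A similar use of a common minorant together with a smoothing estimate appears in
operator proofs of the zero--two law; compare Foguel \cite{F}.

\section{The coupling property}\label{sec3}

We state the result under the hypotheses that the proof uses. They are weaker than
those of \cite[Theorem 3.1]{W}.

\begin{thm}\label{T3.1}
Let $\Rank(B)=n$ and $K:=\sup_{t\ge0}\|\e^{tA}\|<\infty$. Suppose that
$\nu(\dd z)\ge\rho_0(z)\,\dd z$ for a Borel function $\rho_0\ge0$ which is positive
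on a set of positive Lebesgue measure. Then there is a constant $C>0$ with
\begin{equation}\label{main}
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le\frac{C(1+|x-y|)}{\sqrt t},
\qquad x,y\in\R^n,\ t>0.
\end{equation}
Consequently, the process has the coupling property and satisfies
\textup{(i)--(vi)}.
\end{thm}

\begin{rem}
(1) In \cite[Theorem 3.1]{W} it is assumed that $\Rank(B)=n$, that
$\langle Ax,x\rangle\le0$ for all $x$, and that $\nu\ge\rho_0(z)\,\dd z$ with
$\int_{\{|z-z_0|\le\varepsilon\}}\rho_0(z)^{-1}\dd z<\infty$ for some $z_0$ and
$\varepsilon>0$. The condition on $A$ gives $\frac{\dd}{\dd t}|\e^{tA}x|^2\le0$, so
$K=1$. The integral condition forces $\rho_0>0$ almost everywhere on the ball.
Thus Theorem~\ref{T3.1} contains that theorem in full.

(2) Theorem~\ref{T3.1} also contains \cite[Theorem 1.1]{SW2}. The spectral
assumption there is equivalent to $K<\infty$. The assumption on $\nu$ is that
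$\inf_{|h|\le r}\bigl(\nu'\wedge(\delta_h*\nu')\bigr)(\R^d)>0$ for some $r>0$ and a
finite truncation $\nu'$ of $\nu$. By a classical argument, this forces $\nu$ to
have a non-zero absolutely continuous part. Indeed, if $\nu'$ were carried by a
Lebesgue null set $S$, Fubini's theorem would give
$\int(\delta_h*\nu')(S)\,\dd h=0$, and the overlap would vanish for almost every
$h$. Conversely, a non-zero absolutely continuous part yields their condition, as
in \eqref{overlap} below. So it is the proof, and not the statement, that we offer
as new.
\end{rem}

We recall the standard description of $P_t$ (see \cite[Theorem 3.1]{SY} and
\cite[Section 2]{SW2}). Fix $t>0$ and write $J(s,z)=\e^{(t-s)A}Bz$ for
$s\in[0,t]$ and $z\in\R^d$. Solving \eqref{SDE} gives
\begin{equation}\label{Pt}
P_t(x,\cdot)=\delta_{\e^{tA}x}*\mu_t,\qquad
\mu_t:=\text{law of }\int_0^t\e^{(t-s)A}B\,\dd L_s,
\end{equation}
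and $\mu_t$ is infinitely divisible with L\'evy measure
\begin{equation}\label{Mt}
M_t(D)=\int_0^t\dd s\int_{\R^d}1_D(J(s,z))\,\nu(\dd z),
\qquad D\subset\R^n\setminus\{0\}\ \text{Borel}.
\end{equation}
To check this, approximate the integral by Riemann sums. Independence of the
increments shows that $\mu_t$ has exponent
$\int_0^t\psi(B^*\e^{(t-s)A^*}u)\,\dd s$. Insert \eqref{LK}, and take $c\ge1$ with
$|J(s,z)|\le c|z|$. Then $M_t$ integrates $1\wedge|\cdot|^2$. Changing the cut-off
from $|z|\le1$ to $|J(s,z)|\le1$ affects only the drift, because
$J(s,z)(1_{\{|J(s,z)|\le1\}}-1_{\{|z|\le1\}})$ is bounded and vanishes for
$|z|\le1/c$.

\begin{proof}[Proof of Theorem \ref{T3.1}]
(a) Let $g(z)=(\rho_0(z)\wedge1)1_{\{|z|\le l\}}$, with $l$ so large that
$\gamma:=\int g(z)\,\dd z>0$. Translation is continuous in $L^1(\R^d)$, so there is
$r>0$ such that
\begin{equation}\label{overlap}
\int_{\R^d}g(z)\wedge g(z+h)\,\dd z
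=\gamma-\frac12\int_{\R^d}|g(z)-g(z+h)|\,\dd z\ge\frac\gamma2,\qquad|h|\le r.
\end{equation}
Since $\Rank(B)=n$, there is a $d\times n$ matrix $R$ with $BR=I$. Put
$r_0=r/(K\|R\|)$.

(b) Let $t>0$ and $|x-y|\le r_0$. Set $v=\e^{tA}(x-y)$ and $h_s=R\e^{sA}(x-y)$. Then
\[
|h_s|\le r,\qquad J(s,z)+v=J(s,z+h_s),\qquad s\in[0,t],\ z\in\R^d.
\]
Define a number $\lambda$ and a probability measure $\pi$ on $\R^n$ by
\[
\lambda\pi(D)=\int_0^t\dd s\int_{\R^d}1_D(J(s,z))\,
\bigl\{g(z)\wedge g(z+h_s)\bigr\}\,\dd z.
\]
By \eqref{overlap}, $\gamma t/2\le\lambda\le\gamma t$. The substitution
$z\mapsto z-h_s$ gives
\[
\lambda(\delta_v*\pi)(D)=\int_0^t\dd s\int_{\R^d}1_D(J(s,z))\,
\bigl\{g(z-h_s)\wedge g(z)\bigr\}\,\dd z.
\]
Both expressions in braces are at most $g(z)\le\rho_0(z)$. So, by \eqref{Mt}, both
$\lambda\pi$ and $\lambda(\delta_v*\pi)$ are dominated by $M_t$ on
$\R^n\setminus\{0\}$. Now \eqref{Pt} and Theorem~\ref{T2.1} yield
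\[
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}=\|\delta_v*\mu_t-\mu_t\|_{\var}
\le\frac2{\sqrt\lambda}\le\sqrt{\frac{8}{\gamma t}}.
\]

(c) For general $x\ne y$ we proceed as in \cite{W}. Cut the segment from $x$ to $y$
into $\lceil|x-y|/r_0\rceil$ equal pieces and apply (b) to each. The triangle
inequality gives
\[
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}
\le\sqrt{\frac8{\gamma t}}\,\biggl(1+\frac{|x-y|}{r_0}\biggr),
\]
which proves \eqref{main}. For any initial laws $\eta_1,\eta_2$, dominated
convergence then shows that
\[
\|\eta_1P_t-\eta_2P_t\|_{\var}
\le\iint\biggl(2\wedge\frac{C(1+|x-y|)}{\sqrt t}\biggr)
\eta_1(\dd x)\,\eta_2(\dd y)\longrightarrow0,\qquad t\to\infty.
\]
This is (i). The coupling property and (ii)--(vi) follow from the general facts
recalled in Section~\ref{sec1}.
\end{proof}

\end{document}
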